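\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\jt}{\jb{t}}
\newcommand{\jx}{\jb{x}}
\newcommand{\jxi}{\jb{\xi}}
\newcommand{\jeta}{\jb{\eta}}
\newcommand{\jsig}{\jb{\sigma}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\rf}{\mathsf r}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}
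\newcommand{\Ch}{C^{1/2}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Quadratic Klein-Gordon with a potential: a short proof]
{A short proof of modified scattering for quadratic Klein-Gordon
equations with a potential in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Germain and Pusateri proved global existence, sharp decay and modified
scattering for small solutions of one dimensional quadratic Klein-Gordon
equations with a potential, in five situations where the distorted Fourier
transform of the solution vanishes at frequency zero. We give a short and
self-contained proof of their theorem, covering all five cases under the same
hypotheses on the data.

The Jost functions turn the equation into a flat system with a spatial cutoff, a
reflection and a localized source. One product estimate controls the
non-localized terms of this system, and local decay and smoothing control the
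others. The proof uses no nonlinear spectral distribution and no norm adapted to
the resonant frequencies $\pm\sqrt3$. It shows that the ordinary weighted norm
of the renormalized profile grows more slowly than a small power of time in
every case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study small, localized solutions of Klein-Gordon equations on the line which
have a potential and a quadratic nonlinearity whose coefficient does not decay.

\subsection{The model and motivation}

\subsubsection{The equations}
Let $H=-\partial_x^2+V$. The unknown $u(t,x)$ is real and solves one of
\begin{align}
\partial_t^2u+(H+1)u&=a(x)u^2, \tag{KG}\label{KG}\\
\partial_t^2u+(H+1)u&=\sqrt H\,\big(a(x)u^2\big). \tag{KG2}\label{KG2}
\end{align}
Throughout, $V$ is a real Schwartz function and $H$ has no eigenvalues. The
coefficient $a$ is real and smooth, and there are $\ell_\pm\in\R$ such that
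$a-\ell_\pm$ and its derivatives decay faster than any power as $x\to\pm\infty$.
The potential is \emph{exceptional} if $H\phi=0$ has a bounded nonzero solution,
called the zero energy resonance, and \emph{generic} otherwise.

\subsubsection{Motivation}
Perturbations of kinks obey equations of the type \eqref{KG}. Two effects make
them hard to control. The limits $\ell_\pm$ produce a long-range cubic
interaction. The variation of $V$ and $a$ lets two waves of frequency zero feed
the frequencies $\pm\sqrt3$ resonantly, so that no normal form removes all the
quadratic terms. The theorem of Germain and Pusateri \cite[Theorem 1.1]{GP}
deals with both effects, by a long analysis in distorted Fourier space. Our aim
is to obtain it from a few estimates in physical space.

\subsection{Previous results}\label{ssecprev}

\subsubsection{The flat case}
Normal forms and Lorentz boosts were introduced for Klein-Gordon equations by
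Shatah \cite{Sh} and Klainerman \cite{Kl}. They were combined by Ozawa, Tsutaya
and Tsutsumi \cite{OTT}. In dimension one, modified scattering for constant
coefficients is due to Delort \cite{De}; see also Lindblad-Soffer \cite{LiSo}
and Hayashi-Naumkin \cite{HN}. Lindblad, L\"uhrmann and Soffer
\cite{LLS1,LLS2} used local decay to handle variable coefficients. Without
vanishing at frequency zero the linear decay rate can fail by a logarithm
\cite{LLS2,LLSS}.

\subsubsection{Equations with a potential}
The proof in \cite{GP} builds on \cite{GPR}. It splits the integral of three
generalized eigenfunctions into Dirac masses, principal values and a regular
part. It then propagates a weighted norm that degenerates at $\pm\sqrt3$, through
a dyadic study of quadratic, cubic and quartic oscillatory integrals.

The closest work to ours is that of Germain, Pusateri and Zhang \cite{GPZ}. They
dispense with the degenerate norm in cases (A)--(C) below, where the relevant
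generalized eigenfunctions vanish at frequency zero. They keep the rest of the
framework, refer to \cite{GP} for several steps, and do not treat \eqref{KG2}.
We know of no proof of case (E) besides the one in \cite{GP}.

\subsubsection{Ideas taken from earlier work}
Conjugation to a flat operator was used by Delort and Masmoudi \cite{DM}, and
for P\"oschl-Teller potentials by L\"uhrmann and Schlag \cite{LuS}. The
splitting of eigenfunctions into plane waves and a localized part comes from
\cite{GPR,GP}. For positive frequencies, our flat unknowns are the variables
that diagonalize the asymptotic system in \cite[Section 10]{GP}. Other ways of
removing the singularity of the distorted transform at zero appear in
\cite{CP2,Po}.

The use of local decay and smoothing to bound weighted norms follows Chen and
Pusateri \cite{CP1,CP2}; see \cite{KP,CDKP} for Klein-Gordon equations. The
rational form of the normal form symbol is classical \cite{Sh,OTT}, as is the
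relation between the operators $Z$ and $L$ below \cite{HN}. The expansion in
harmonics in Section \ref{secpoint} is that of \cite{De,LiSo}, and our
regularization of the profile is related to testing by wave packets \cite{IT}.

\subsection{Main result}

The distorted Fourier transform $\wt\phi$ and the scattering matrix $S(\xi)$ are
recalled in \S\ref{ssecscat}.

\begin{thm}\label{main}
Consider \eqref{KG} in one of the cases
\begin{itemize}
\item[(A)] $V$ is generic;
\item[(B)] $V$ is exceptional and even, the resonance is even, and $a$ and the
data are odd;
\item[(C)] $V$ is exceptional and even, the resonance is odd, and $a$ and the
data are even;
\end{itemize}
or \eqref{KG2} in one of the cases
\begin{itemize}
\item[(D)] $V$ is generic;
\item[(E)] $V$ is exceptional, and the distorted Fourier transforms of the data
tend to $0$ as $\xi\to0$.
\end{itemize}
There is $\delta_0>0$, and for each small enough $\alpha>0$ there is
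$\bar\e>0$, such that the following holds. Let $(u,\partial_tu)(0)=(u_0,u_1)$
with
\begin{equation}\label{data}
\big\|(\sqrt{H+1}\,u_0,u_1)\big\|_{H^4}
+\big\|\jx(\sqrt{H+1}\,u_0,u_1)\big\|_{H^1}=\e_0\le\bar\e .
\end{equation}
\begin{itemize}
\item \emph{(Global existence)} There is a unique solution
$u\in C(\R,H^5)\cap C^1(\R,H^4)$.

\item \emph{(Pointwise decay)} For $t\in\R$,
\begin{equation}\label{mtdecay}
\big\|(\sqrt{H+1}\,u,\partial_tu)(t)\big\|_{L^\infty}\lesssim\e_0\jt^{-1/2}.
\end{equation}

\item \emph{(Bounds in $L^2$ spaces)} With
$g=e^{it\sqrt{H+1}}(\partial_t-i\sqrt{H+1})u$,
\begin{equation}\label{mtL2}
\|u(t)\|_{H^5}+\|\partial_tu(t)\|_{H^4}\lesssim\e_0\jt^{\alpha},\qquad
\|\jxi\partial_\xi\wt g(t)\|_{L^2}\lesssim\e_0\jt^{1/2+\alpha}.
\end{equation}

\item \emph{(Asymptotic behavior)} There is a real-bilinear operator
$\mathbf B$, bounded from $L^p\times L^q$ to $L^r$ whenever $1<p,q,r<\infty$ and
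$\frac1p+\frac1q=\frac1r$, such that
\[
f=g-B(g,g),\qquad
B(g,g):=e^{it\sqrt{H+1}}\,
\mathbf B\big(e^{-it\sqrt{H+1}}g,\,e^{-it\sqrt{H+1}}g\big),
\]
satisfies
\begin{equation}\label{mtf}
\|\jxi^2\wt f(t)\|_{L^\infty}
+\jt^{-\alpha}\|\jxi\partial_\xi\wt f(t)\|_{L^2}\lesssim\e_0 .
\end{equation}
Moreover there is $W=(W_+,W_-)$, with $|W(\xi)|\lesssim\e_0\jxi^{-2}$, such that
for $\xi>0$ and $t\ge4$
\begin{equation}\label{mtasy}
\begin{split}
\begin{pmatrix}\wt f(t,\xi)\\ \wt f(t,-\xi)\end{pmatrix}
&=S(\xi)^{-1}\exp\Big(i\gamma(\xi)
\diag\big(\ell_+^2|W_+|^2,\ell_-^2|W_-|^2\big)\log t\Big)W(\xi)\\
&\qquad+O\big(\e_0^2\jxi^{-2}t^{-\delta_0}\big).
\end{split}
\end{equation}
Here $\gamma=5/12$ for \eqref{KG} and $\gamma=-\xi^2/6$ for \eqref{KG2}. The
formula for $t\to-\infty$ is \eqref{asyneg}.
\end{itemize}
\end{thm}

\begin{rem}[Comparison with \cite{GP}]
The small exponents $p_0$ and $\delta$ of \cite{GP} can both be taken equal to
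$\alpha$. The parity of the data in (B) and (C) is implicit in
\cite[Theorem 1.1]{GP} and explicit in \cite{GPZ}. The weighted bound in
\eqref{mtf} is stronger than the one propagated in \cite{GP}. It is known in
cases (A)--(C) from \cite{GPZ}, and appears to be new for \eqref{KG2}.
\end{rem}

\begin{rem}[The phase correction]
The formula for \eqref{KG} displayed in \cite{GP,GPZ} has $-5/12$ where we find
$+5/12$. Our sign agrees with the oscillator $\ddot u+u=\ell u^2$, whose
frequency at a small amplitude $A$ is $1-\frac5{12}\ell^2A^2+o(A^2)$.
\end{rem}

\section{Ideas of the proof}

\subsection{Setup: a flat system}
A solution looks like a flat wave $U_+(x)$ far to the right, and like another
one, $U_-(-x)$, far to the left. We take the pair $U=(U_+,U_-)$, defined on the
whole line, as the unknown. With $\Lambda=1$ for \eqref{KG} and $\Lambda=|D|$
for \eqref{KG2}, it solves
\[
(\partial_t^2-\partial_x^2+1)U
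=\Lambda\big(1+\Sigma(D)\rf\big)\,\ell\chi(x)U^2+\Lambda Q(U,U).
\]
Here $\rf$ is the reflection, $\chi$ is a smooth step, $\ell=\diag(\ell_+,\ell_-)$,
$Q$ is localized, and the matrix $\Sigma(\xi)$ is smooth on all of $\R$. We
never take the Fourier transform of $\chi$, so no principal value occurs. We use
the flat normal form, multiplied by $\chi$.

\subsection{Localized terms and the frequencies $\pm\sqrt3$}
By local smoothing, the contribution of $Q$ to the weighted norm is bounded by
the norm of $tQ$ in $L^2_t$. If $U$ decays locally like $t^{-3/4}$, this is
$O(\sqrt{\log t})$, whether or not the interaction is resonant.

The difficulty is to obtain $t^{-3/4}$ with no loss. A profile which vanishes at
$\xi=0$ and has weighted norm $t^\alpha$ only gives $t^{-3/4+\alpha}$, and this
returns a weighted norm $t^{2\alpha}$. That loop is the reason for the
degenerate norm in \cite[\S2.3]{GP}. It can be broken in every case. For
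\eqref{KG} the local decay is $t^{-1+\alpha}$, as observed in \cite{GPZ}. For
\eqref{KG2} the solution is a free wave plus $|D|$ times a Duhamel term. The
weighted norm of the free wave does not grow, and the factor $|D|$ gives the
Duhamel term the rate $t^{-1+\alpha}$.

\subsection{Cubic terms}
We collect energy, uniform decay and local decay in one norm $\cY$. Each
non-localized bilinear operation in the problem maps $\cY\times\cY$ to
$\jt^{-1/2}\cY$. Hence the cubic terms are $O(\jt^{-1})$ in $\cY$, and no cubic
symbol has to be studied.

For the asymptotics, it is enough to derive the limiting ordinary differential
equation in $L^2$, on a dyadic time interval, with any power gain. Interpolation
with the weighted bound makes the result uniform in $\xi$. We may therefore
smooth out the profile and use stationary phase in one variable.

\subsection{The functional framework}\label{ssecff}

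\subsubsection{Notation}
The flat Fourier transform is
$\wh\phi(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}\phi\,dx$, with inverse
$A\mapsto A^\vee$. We put $D=-i\partial_x$, $\omega=\jb D$, $\omega'=D/\omega$
and $\rf\phi(x)=\phi(-x)$. We let
\[
\Lambda(\xi)=1\ \text{ for \eqref{KG}},\qquad
\Lambda(\xi)=|\xi|\ \text{ for \eqref{KG2}},\qquad
\lambda(\xi)=\Lambda(\xi)/\jxi,
\]
and use the same letters for the multipliers. Products of $\CC^2$-valued
functions, and expressions such as $|A|^2$, are taken componentwise. We write
$\phi^+=\phi$ and $\phi^-=\bar\phi$.

Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi(x)+\chi(-x)=1$.
Fix an even bump function $\varphi$, equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. Let $\Delta_k$, $k\ge0$, be the associated inhomogeneous
Littlewood-Paley projections. The H\"older norms satisfy
$\|\phi\|_{C^s}\approx\sup_k2^{ks}\|\Delta_k\phi\|_{L^\infty}$ for
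$s=\frac12,\frac32$. The class $S^\mu(\R^d)$ consists of the symbols with
$|\partial^\beta m|\lesssim_\beta\jxi^{\mu-|\beta|}$. Bilinear multipliers are
written
\[
\cT_m(\phi,\psi)(x)=\frac1{2\pi}\iint e^{ix(\eta+\sigma)}m(\eta,\sigma)
\wh\phi(\eta)\wh\psi(\sigma)\,d\eta\,d\sigma .
\]
The operators
\[
P=\partial_t+i\omega,\qquad Z=x\partial_t+t\partial_x,\qquad L=x\omega-tD
\]
satisfy
\begin{gather}
[x,m(D)]=im'(D),\qquad [Z,m(D)]=im'(D)\partial_t,\qquad Z\rf=-\rf Z,
\label{comm}\\
x\omega e^{it\omega}=e^{it\omega}L,\qquad L=i(Z-xP)=i(Z+\omega'-Px).\label{LZ}
\end{gather}
Implicit constants may depend on $V$, $a$ and $\alpha$.

\subsubsection{Norms}
Let $\|\phi\|_{H^{k,j}}=\|\jx^j\phi\|_{H^k}$. Profiles are measured in
$X=H^4\cap H^{1,1}$, with
\[
\|\phi\|_X=\|\phi\|_{H^4}+\|x\omega\phi\|_{L^2}
\approx\|\jxi^4\wh\phi\|_{L^2}+\|\jxi\partial_\xi\wh\phi\|_{L^2},
\qquad X_0=\{\phi\in X:\wh\phi(0)=0\}.
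\]
For $\phi\in C_tX\cap C_t^1H^{0,1}$ we define, at each time $t\ge0$,
\begin{align*}
\|\phi\|_{\cZ}&=\|\phi\|_{H^4}+\|\partial_t\phi\|_{L^2}+\|Z\phi\|_{L^2}
+\jt^{-1}\|x\phi\|_{L^2},\\
\|\phi\|_{\cY}&=\jt^{-\alpha}\|\phi\|_{\cZ}+\jt^{1/2}\|\phi\|_{\Ch}
+\jt^{3/4}\|\phi\|_{H^{1,-1}} .
\end{align*}

\subsubsection{Classical tools}
Apart from linear scattering theory, we use the following textbook facts.
\begin{itemize}
\item[(T1)] If $m\in S^\mu(\R^d)$, then $m(D)$ maps $C^{s+\mu}$ to $C^s$ when
both exponents are positive and not integers. Pseudodifferential operators of
order zero, and the Hilbert transform, are bounded on $L^p$ for $1<p<\infty$
\cite[Chapters I and VI]{St}.
\item[(T2)] (Coifman-Meyer \cite{CM,MS}) If $c\in S^0(\R^2)$, then $\cT_c$ maps
$L^p\times L^q$ to $L^r$ for $1<p,q\le\infty$, $1<r<\infty$ and
$\frac1p+\frac1q=\frac1r$.
\item[(T3)] By van der Corput's lemma \cite[Chapter VIII]{St},
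$\|e^{-it\omega}\Delta_k\phi\|_{L^\infty}
\lesssim|t|^{-1/2}2^{3k/2}\|\Delta_k\phi\|_{L^1}$.
\end{itemize}

\subsection{Structure of the paper}
Section \ref{seclin} contains the linear theory. Section \ref{secdec} derives
the flat system and its normal form, and Section \ref{secmulti} proves the
product estimate. Section \ref{secboot} states the bootstrap and deduces from it
all of Theorem \ref{main} except the asymptotics. Sections \ref{secweight} and
\ref{secpoint} close the bootstrap and prove the asymptotics.

\section{Spectral theory and linear estimates}\label{seclin}

\subsection{Linear scattering theory}\label{ssecscat}
We recall classical material from \cite[\S2]{DT} and \cite[Chapter 5]{Ya}. The
Jost functions $e_\pm=e^{\pm ix\xi}m_\pm(x,\xi)$ solve $He_\pm=\xi^2e_\pm$, with
$m_\pm\to1$ as $x\to\pm\infty$. One has
$m_\pm=1+\int_0^\infty\beta_\pm(x,y)e^{2iy\xi}dy$. The Volterra equation for
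$\beta_\pm$ shows that these kernels and their derivatives decay rapidly on
$\{\pm x\ge-1,\ y\ge0\}$. Thus, for all $j,k,n$,
\begin{equation}\label{jost}
|\partial_x^j\partial_\xi^k(m_\pm-1)|\lesssim\jx^{-n}\jxi^{-1-k},
\qquad\pm x\ge-1 .
\end{equation}
The transmission and reflection coefficients are defined by
\begin{equation}\label{TR}
T(\xi)e_\mp(x,\xi)=e_\pm(x,-\xi)+R_\pm(\xi)e_\pm(x,\xi).
\end{equation}
Changing $\xi$ to $-\xi$ conjugates $e_\pm$, $T$ and $R_\pm$. The matrices
\[
S=\begin{pmatrix}T&R_+\\R_-&T\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}R_+&T\\T&R_-\end{pmatrix}
\]
are unitary. Since $\Sigma$ is symmetric, $\Sigma(\xi)\Sigma(-\xi)=1$. Writing
$\Sigma$ also for $\Sigma(D)$, this says $(\Sigma\rf)^2=1$.

We also have $T-1,R_\pm\in S^{-1}(\R)$. Indeed, $T=2i\xi/\mathsf W$, where
$\mathsf W$ is the Wronskian of $e_+$ and $e_-$, and $\mathsf WR_\pm$ is, up to
sign, the Wronskian of $e_\mp$ and $\bar e_\pm$. Evaluating at $x=0$ gives
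$\mathsf W-2i\xi\in S^0$ and $\mathsf WR_\pm\in S^0$. As $|T|\le1$, the function
$\mathsf W$ has at most a simple zero, at $\xi=0$. The bounded quotients $T$ and
$R_\pm$ are therefore smooth.

For $\xi>0$ let $\psi(x,\pm\xi)=(2\pi)^{-1/2}T(\xi)e_\pm(x,\xi)$. The distorted
Fourier transform $\wt\phi(\xi)=\int\overline{\psi(x,\xi)}\phi(x)\,dx$ is
unitary on $L^2$. Its inverse is $\phi=\int\psi(\cdot,\xi)\wt\phi(\xi)\,d\xi$,
and it turns $H$ into multiplication by $\xi^2$.

\subsection{The flat representation}
Call an operator \emph{tame} if it is bounded on $H^{k,j}$ for all integers
$k\ge0$ and $j$. Call it \emph{localizing} if it maps $H^{k,j}$ to $H^{k,j'}$
for all $k\ge0$, $j$ and $j'$. The reflection is tame. So are $m(x)$ and $m(D)$
when $m$ and all its derivatives are bounded.

If $|\partial_x^j\partial_\xi^kp|\lesssim\jx^{-n}$ for all $j,k,n$, then
$p(x,D)$ and its transpose are localizing. To see this, apply Fourier inversion
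in $x$ to $\jx^np(x,\xi)$, which gives a rapidly convergent superposition of
operators $e^{ix\zeta}m_\zeta(D)$. An example is $[\omega,\chi]$, whose symbol
is a constant times
\[
\int e^{ix\zeta}\,\wh{\chi'}(\zeta)
\int_0^1\frac{\xi+r\zeta}{\jb{\xi+r\zeta}}\,dr\,d\zeta .
\]

Define $\Omega\phi=(\Omega_+\phi,\Omega_-\phi)$, first for Schwartz $\phi$, by
\[
\wh{\Omega_\pm\phi}(\xi)=\frac{T(\xi)}{\sqrt{2\pi}}\int e_\mp(y,\xi)\phi(y)\,dy .
\]
When $V=0$ this is $(\phi,\rf\phi)$. Let $J\phi=(\chi\phi,\chi\rf\phi)$, so that
$J^*U=\chi U_++\rf(\chi U_-)$.

\begin{lem}\label{lemflat}
\emph{(i)} For $\xi>0$,
\begin{equation}\label{dft}
\wh{\Omega\phi}(-\xi)=\begin{pmatrix}\wt\phi(-\xi)\\\wt\phi(\xi)\end{pmatrix},
\qquad
\wh{\Omega\phi}(\xi)=\Sigma(\xi)\wh{\Omega\phi}(-\xi)
=S(\xi)\begin{pmatrix}\wt\phi(\xi)\\\wt\phi(-\xi)\end{pmatrix}.
\end{equation}
Hence $\Omega$ is an isomorphism of $L^2$ onto $\{U\in L^2:U=\Sigma\rf U\}$. It
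preserves real functions, and $\Omega\,m(H)=m(D^2)\Omega$.

\emph{(ii)} There are localizing operators $K$, $K'$, bounded on $L^p$ for
$1<p<\infty$, such that
\begin{equation}\label{struct}
\Omega=(1+\Sigma\rf)J+K,\qquad (J^*+K')\,\Omega=1 .
\end{equation}
In particular $\Omega$ and $\Omega^{-1}:=J^*+K'$ are tame.
\end{lem}

\begin{proof}
The first formula in \eqref{dft} restates the definition of $\wt\phi$. By
\eqref{TR}, its conjugate, and $|T|^2+|R_\pm|^2=1$,
\[
R_\pm\overline{Te_\mp}+T\,\overline{Te_\pm}
=R_\pm e_\pm+(|R_\pm|^2+|T|^2)\bar e_\pm=Te_\mp .
\]
This gives the second formula, and the rest of (i) follows.

In the definition of $\Omega_\pm$, use \eqref{TR} to write
\[
Te_\mp(y,\xi)=\chi(\pm y)\big[e_\pm(y,-\xi)+R_\pm e_\pm(y,\xi)\big]
+\chi(\mp y)\,Te_\mp(y,\xi).
\]
Each Jost function now appears only where \eqref{jost} holds. Replacing $m_\pm$
by $1$ gives $(1+\Sigma\rf)J$. Up to reflections, the remainder is a sum of
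transposes of operators $p(x,D)$ as above, of order $-1$.

Next, insert \eqref{TR} in the inversion formula and use \eqref{dft}. For either
sign we get
\[
\phi(x)=\frac1{\sqrt{2\pi}}\int_\R e_\pm(x,\xi)\wh{\Omega_\pm\phi}(\xi)\,d\xi .
\]
Multiply by $\chi(\pm x)$ and add. Replacing $m_\pm$ by $1$ gives
$J^*\Omega\phi$, and the remainder is again handled by \eqref{jost}. The $L^p$
bounds follow from (T1).
\end{proof}

Hypotheses (A)--(D) enter through the next lemma. Let $\mathbb V=\CC^2$ in cases
(A) and (D), $\mathbb V=\CC(1,-1)$ in case (B), and $\mathbb V=\CC(1,1)$ in case
(C).

\begin{lem}\label{lemzero}
In cases \emph{(A)--(D)}, $\Sigma(\xi)\mathbb V=\mathbb V$ and $\Sigma(0)=-1$ on
$\mathbb V$. The function $\Omega\phi$ takes values in $\mathbb V$, provided
$\phi$ is odd in case \emph{(B)} and even in case \emph{(C)}.
\end{lem}

\begin{proof}
At $\xi=0$, \eqref{TR} reads $T(0)e_\mp=(1+R_\pm(0))e_\pm$. For generic $V$ the
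functions $e_\pm(\cdot,0)$ are independent, so $T(0)=0$ and $R_\pm(0)=-1$. For
even $V$ we have $e_-=\rf e_+$, hence $R_+=R_-=:R$ and
$\Omega_-=\Omega_+\rf$. The resonance is $e_+(\cdot,0)$. So $R(0)-T(0)=-1$ in
case (B), and $R(0)+T(0)=-1$ in case (C).
\end{proof}

\subsection{Linear estimates}

\begin{prop}[Local decay]\label{proploc}
Let $\phi\in X$ and $t\ge0$.
\begin{itemize}
\item[(i)] If $\phi\in X_0$, then
$\|e^{-it\omega}\phi\|_{H^{1,-1}}\lesssim\jt^{-3/4}\|\phi\|_X$.
\item[(ii)] If $\phi=\Sigma\rf\phi$ and $\Sigma(0)\phi=-\phi$, then $\phi\in X_0$
and $\|e^{-it\omega}\phi\|_{H^{1,-1}}\lesssim\jt^{-1}\|\phi\|_X$.
\item[(iii)] For every $\phi\in X$,
$\|e^{-it\omega}|D|\omega^{-1}\phi\|_{H^{1,-1}}\lesssim\jt^{-1}\|\phi\|_X$.
\end{itemize}
\end{prop}

\begin{proof}
Assume $t\ge1$ and $\|\phi\|_X=1$, and let $h=\jxi\wh\phi$, so that
$\|h\|_{H^1}\lesssim1$. Since $\omega^{-1}$ and $\omega'$ are tame, duality
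gives
\[
\|e^{-it\omega}\phi\|_{H^{1,-1}}
\lesssim\|\jx^{-1}e^{-it\omega}\omega\phi\|_{L^2}
\lesssim\sup_{\|\theta\|_{H^1}\le1}\Big|\int e^{-it\jxi}h\,\theta\,d\xi\Big|,
\]
with $\theta$ scalar. If $G\in L^1(0,\infty)$ tends to zero at infinity, an
integration by parts yields
\[
\Big|\int_0^\infty e^{-it\jxi}G\,d\xi\Big|
\le\frac2t\,\big\|\partial_\xi\big(\jxi G/\xi\big)\big\|_{L^1(0,\infty)} .
\]
Taking $G=\xi\jxi^{-1}(h\theta)(\pm\xi)$ proves (iii). By Hardy's inequality, it
also follows that
\begin{equation}\label{hardy}
\Big|\int_0^\infty e^{-it\jxi}h_1h_2\,d\xi\Big|
\lesssim t^{-1}\|h_1\|_{H^1}\|h_2\|_{H^1}\qquad\text{if } h_1(0)=h_2(0)=0 .
\end{equation}

For (i), let $r=t^{-1/2}$ and write $\theta=\theta(0)(1-|\xi|/r)_++\theta_1$.
The first term contributes $O(r^{3/2})$, because $|h(\xi)|\lesssim|\xi|^{1/2}$.
The second contributes $O(t^{-1}r^{-1/2})$, by \eqref{hardy} on each half line.

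In (ii) we have $h(0)=\Sigma(0)h(0)=-h(0)$, so $h(0)=0$. Fold the integral onto
$(0,\infty)$ and use
\[
(h\theta)(\xi)+(h\theta)(-\xi)
=\big[\theta(\xi)\Sigma(\xi)-\theta(-\xi)\Sigma(0)\big]h(-\xi).
\]
Both factors vanish at zero, so \eqref{hardy} applies.
\end{proof}

\begin{prop}[Dispersive estimate]\label{propdisp}
There is an absolute constant $\delta_1>0$ such that, for $\phi\in X_0$ and
$t\ge0$,
\[
\|e^{-it\omega}\phi\|_{\Ch}\lesssim\jt^{-1/2}
\big(\|\jxi^2\wh\phi\|_{L^\infty}+\jt^{-\delta_1}\|\phi\|_X\big).
\]
\end{prop}

We deduce this from two lemmas, which also serve in Section \ref{secpoint}. For
$M\ge1$ let
\[
\Pi\phi=\zeta(D)\big[\varphi(x/M)\phi\big],\qquad
\zeta(\xi)=\varphi(\xi/M)-\varphi(M\xi).
\]

\begin{lem}\label{leminterp}
For $\phi\in X$,
\begin{equation}\label{interp}
\|\jxi^2\wh\phi\|_{L^\infty}+|t|^{1/2}\|e^{-it\omega}\phi\|_{\Ch}
\lesssim\|\phi\|_{L^2}^{1/8}\|\phi\|_X^{7/8}.
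\end{equation}
For $\phi\in X_0$, uniformly in $M$,
\begin{equation}\label{moll}
M\|\phi-\Pi\phi\|_{L^2}+\|\Pi\phi\|_X\lesssim\|\phi\|_X .
\end{equation}
For $\phi\in L^2$ we have
$\|\partial_\xi^j\wh{\Pi\phi}\|_{L^\infty}\lesssim_jM^{j+1}\|\phi\|_{L^2}$.
\end{lem}

\begin{proof}
By (T3), the left side of \eqref{interp} is bounded by a constant times
\[
\sup_k2^{2k}\|\Delta_k\phi\|_{L^1}
\lesssim\sup_k\big(2^{3k}\|\Delta_k\phi\|_{L^2}\big)^{1/2}
\big(2^k\|x\Delta_k\phi\|_{L^2}\big)^{1/2}
\lesssim\|\phi\|_{H^3}^{1/2}\|\phi\|_X^{1/2}.
\]
Now use $\|\phi\|_{H^3}\le\|\phi\|_{L^2}^{1/4}\|\phi\|_{H^4}^{3/4}$.

For \eqref{moll}, write $\phi-\Pi\phi=(1-\zeta(D))\phi+\zeta(D)\phi_1$ with
$\phi_1=(1-\varphi(x/M))\phi$. Using Hardy's inequality for the third term, we
have
\[
\|\phi_1\|_X+M\|\phi_1\|_{L^2}+M\|\wh\phi\|_{L^2(|\xi|\le2/M)}
+M\|\wh\phi\|_{L^2(|\xi|\ge M)}\lesssim\|\phi\|_X .
\]
This gives \eqref{moll}, since
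$\jxi|\zeta'|\lesssim1+M\mathbf 1_{|\xi|\le2/M}$. The last claim follows from
the Cauchy-Schwarz inequality.
\end{proof}

From now on, $C$ and $C_j$ in an exponent denote absolute numbers, which may
change from line to line. An \emph{amplitude} is a function $A(s,\xi)$,
supported in $M^{-1}\le|\xi|\le2M$, such that
\[
|\partial_\xi^jA|+s|\partial_s\partial_\xi^jA|\lesssim_jM^{C_j},\qquad j\ge0 .
\]
For an integer $k$, define the \emph{wave}
\[
[A]_k(s,x)=e^{-ik\rho}A(s,x/\rho),\qquad\rho=\sqrt{s^2-x^2},
\]
for $|x|<s$, and $[A]_k=0$ otherwise. At $\xi=x/\rho$ we have $\rho=s/\jxi$ and
$x/s=\xi/\jxi$.

\begin{lem}[Stationary phase]\label{lemsp}
If $A$ is an amplitude and $s\ge1$, then
\[
\Big|s^{1/2}e^{-is\omega}A^\vee-\big[e^{-i\pi/4}\jxi^{3/2}A\big]_1\Big|
\lesssim M^C(s+|x|)^{-1}.
\]
\end{lem}

\begin{proof}
We must evaluate $I=(2\pi)^{-1/2}\int e^{i(x\eta-s\jeta)}A(\eta)\,d\eta$. If
$|x|/s\ge4M/\jb{4M}$, the wave vanishes, and the derivative of the phase has
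size at least $cM^{-2}(s+|x|)$ on the support of $A$. Two integrations by parts
conclude.

Otherwise $\xi=x/\rho=\sinh\theta_0$ satisfies $|\xi|\le4M$. Put
$\eta=\sinh\theta$ and $r=2\sinh\frac{\theta-\theta_0}2$. The phase becomes
$-\rho\cosh(\theta-\theta_0)=-\rho-\rho r^2/2$. The function
$G(r)=A\,d\eta/dr$ satisfies $G(0)=\jxi A(\xi)$ and $\|G\|_{H^3}\lesssim M^C$.
By Plancherel's theorem,
\[
I=\frac{e^{-i\rho-i\pi/4}}{\sqrt{2\pi\rho}}\int e^{iy^2/(2\rho)}\wh G(y)\,dy
=\frac{e^{-i\rho-i\pi/4}}{\sqrt\rho}\Big(G(0)+O\big(\rho^{-1}\|G\|_{H^3}\big)\Big).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propdisp}]
By Sobolev embedding we may assume $t\ge1$. Lemma \ref{leminterp} shows that,
for $\phi-\Pi\phi$, the left side of \eqref{interp} is
$O(M^{-1/8}\|\phi\|_X)$. The Fourier transforms of
$2^{k/2}\Delta_k\Pi\phi/\|\phi\|_{L^2}$ are amplitudes, uniformly in $k$. So
Lemma \ref{lemsp} gives
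\[
t^{1/2}\|e^{-it\omega}\Pi\phi\|_{\Ch}
\lesssim\|\jxi^2\wh{\Pi\phi}\|_{L^\infty}+M^Ct^{-1}\|\phi\|_{L^2}.
\]
Choose for $M$ a small power of $t$.
\end{proof}

\section{The main nonlinear decomposition}\label{secdec}

\subsection{The flat system}
Let
\[
U=\Omega u,\qquad v=(\partial_t-i\omega)U,\qquad E=(1+\Sigma\rf)\,\ell\,\chi(x).
\]
Then $e^{it\omega}v=\Omega g$, $\partial_tU=\operatorname{Re}v$, and
$U=\cU(v):=\frac i2\omega^{-1}(v-\bar v)$.

\begin{lem}\label{lemsystem}
The equation for $u$ is equivalent to
\begin{equation}\label{eqv}
Pv=N,\qquad N:=\Lambda\Omega(au^2)=\Lambda\big(EU^2+Q(U,U)\big).
\end{equation}
Here $N$ is real, and $Q$ is a bilinear operator such that, for $k\ge1$,
\begin{equation}\label{Qest}
\|Q(\phi,\psi)\|_{H^{k,1}}\lesssim\|\phi\|_{H^{k,-1}}\|\psi\|_{H^{1,-1}}
+\|\phi\|_{H^{1,-1}}\|\psi\|_{H^{k,-1}} .
\end{equation}
\end{lem}

\begin{proof}
Apply $\Omega$ to the equation, and expand $\Omega\big(a(J^*U+K'U)^2\big)$ using
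\eqref{struct}. The functions $\chi(x)\chi(-x)$ and
$a(\pm x)\chi^3(x)-\ell_\pm\chi(x)$ are Schwartz. So $\Omega(au^2)-EU^2$ is a
finite sum of terms $K_0(K_1U\cdot K_2U)$, where the $K_j$ are tame and at least
one is localizing. The localizing factor absorbs all weights. Then \eqref{Qest}
follows from
$\|\phi\psi\|_{H^k}\lesssim\|\phi\|_{H^k}\|\psi\|_{H^1}+\|\phi\|_{H^1}\|\psi\|_{H^k}$.
\end{proof}

\subsection{The normal form transformation}
For $\iota_1,\iota_2\in\{+,-\}$ let
\[
\Phi_{\iota_1\iota_2}=\jb{\eta+\sigma}-\iota_1\jeta-\iota_2\jsig,\qquad
q_{\iota_1\iota_2}=-\frac{\iota_1\iota_2}{4\jeta\jsig},\qquad
b_{\iota_1\iota_2}=\frac{q_{\iota_1\iota_2}}{i\Phi_{\iota_1\iota_2}} .
\]
Multiplying twice by a conjugate expression gives
\begin{equation}\label{rational}
\frac1{\Phi_{\iota_1\iota_2}}
=\frac{\big(\jb{\eta+\sigma}+\iota_1\jeta+\iota_2\jsig\big)
\big(1-2\eta\sigma-2\iota_1\iota_2\jeta\jsig\big)}
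{3+4(\eta^2+\eta\sigma+\sigma^2)} .
\end{equation}
We have $\cU(v)^2=\sum\cT_{q_{\iota_1\iota_2}}(v^{\iota_1},v^{\iota_2})$. Define
the symmetric real-bilinear operator
\[
\cB(\phi,\psi)=\sum_{\iota_1,\iota_2}
\cT_{b_{\iota_1\iota_2}}(\phi^{\iota_1},\psi^{\iota_2}).
\]
Since $\partial_tv^\iota=-i\iota\omega v^\iota+N$, we get
\begin{equation}\label{PB}
P\,\cB(v,v)=U^2+2\cB(N,v).
\end{equation}

\subsection{The renormalized profile}
Set
\[
w=v-\Lambda E\,\cB(v,v),\qquad F=e^{it\omega}w .
\]
Because $(\Sigma\rf)^2=1$, the operator $\Lambda E$ takes values in the range of
$\Omega$. Thus $F=\Omega f$, where $f$ is the profile of Theorem \ref{main} for
\begin{equation}\label{defB}
\mathbf B(\phi,\psi)=\Omega^{-1}\Lambda E\,\cB(\Omega\phi,\Omega\psi).
\end{equation}
The operator $P$ commutes with $\Lambda$, $\Sigma$ and $\rf$, and
$\Lambda=\lambda\omega$. So \eqref{eqv} and \eqref{PB} give
\begin{equation}\label{eqw}
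\begin{gathered}
Pw=\lambda(\cC+\cQ),\qquad \cC=-2\omega E\,\cB(N,v),\\
\cQ=\omega Q(U,U)-i\omega(1+\Sigma\rf)\,\ell\,[\omega,\chi]\,\cB(v,v).
\end{gathered}
\end{equation}
In integral form,
\begin{equation}\label{duhamel}
F(t)=v(0)+\lambda Y(t),\qquad
Y(t)=-\omega E\,\cB(v(0),v(0))+\int_0^te^{is\omega}(\cC+\cQ)\,ds .
\end{equation}
We will estimate $Y$, and not only $F$, in order to keep the factor $\lambda$.

\begin{lem}\label{lemvanish}
If $v\in C_tX$, then $v(t)$ and $F(t)$ belong to $X_0$. In cases
\emph{(A)--(D)} they satisfy the hypotheses of Proposition \ref{proploc}(ii).
\end{lem}

\begin{proof}
Membership in $X$ follows from \eqref{bk} below. In cases (B) and (C) the parity
of $u$ persists, by uniqueness. So in cases (A)--(D) the function $v$ takes
values in $\mathbb V$. The same is true of $\ell\,\cB(v,v)$: in cases (B) and
(C) the two components of $\cB(v,v)$ coincide, and $\ell_-=-\ell_+$,
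respectively $\ell_-=\ell_+$. Lemma \ref{lemzero} and Proposition
\ref{proploc}(ii) now give the claim.

In case (E), $\wh v(0,0)=0$ by \eqref{dft}. Both $\partial_t(e^{it\omega}v)$ and
$w-v$ are of the form $|D|\phi$ with $\phi\in L^1$, so their Fourier transforms
vanish at zero.
\end{proof}

\section{Multilinear estimates}\label{secmulti}

\subsection{Bilinear operators}
Let $\fM$ be the set of finite sums of symbols
\[
m_0(\eta+\sigma)\,m_1(\eta)\,m_2(\sigma)\,c(\eta,\sigma),\qquad
m_j\in S^0(\R),\quad c\in S^{-1}(\R^2).
\]
It is stable under differentiation, under exchange of $\eta$ and $\sigma$, and
under multiplication by $S^0(\R^2)$.

The symbols $q_{\iota_1\iota_2}$ and $b_{\iota_1\iota_2}$ belong to $\fM$. For
$q_{\iota_1\iota_2}$, multiply by
$(1+\eta\cdot\eta+\sigma\cdot\sigma)/(1+\eta^2+\sigma^2)$ and use
$\eta/\jeta\in S^0(\R)$. For $b_{\iota_1\iota_2}$ use \eqref{rational}, whose
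denominator is an elliptic polynomial. The second factor of the numerator,
divided by $\jeta\jsig$, is a sum of products $m_1(\eta)m_2(\sigma)$. In the
first factor, write $\jb\zeta=\jb\zeta^{-1}+(\zeta/\jb\zeta)\,\zeta$ for
$\zeta=\eta,\sigma,\eta+\sigma$.

\begin{lem}\label{lembil}
Let $m\in\fM$, $j\in\{-1,0,1\}$ and $k\ge1$. Then
\begin{align}
\|\cT_m(\phi,\psi)\|_{C^{3/2}}&\lesssim\|\phi\|_{\Ch}\|\psi\|_{\Ch},\label{bC}\\
\|\cT_m(\phi,\psi)\|_{H^{1,j}}&\lesssim\|\phi\|_{H^{0,j}}\|\psi\|_{\Ch},\label{b0}\\
\|\cT_m(\phi,\psi)\|_{H^{k+1,j}}&\lesssim\|\phi\|_{H^{k,j}}\|\psi\|_{\Ch}
+\|\phi\|_{\Ch}\|\psi\|_{H^{k,j}},\label{bk}\\
\|\cT_m(\phi,\psi)\|_{H^{k+1,-2}}&\lesssim\|\phi\|_{H^{k,-1}}\|\psi\|_{H^{1,-1}}
+\|\phi\|_{H^{1,-1}}\|\psi\|_{H^{k,-1}}.\label{bloc}
\end{align}
Moreover, the operator \eqref{defB} satisfies the H\"older bounds stated in
Theorem \ref{main}.
\end{lem}

\begin{proof}
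We may assume $\cT_m(\phi,\psi)=m_0(D)\cT_c(m_1(D)\phi,m_2(D)\psi)$. The
function $\cT_c(\phi,\psi)$ is the restriction to the diagonal of
$c(D)(\phi\otimes\psi)$. So \eqref{bC} follows from (T1) in dimensions one and
two.

Apply (T2) to $c$ and to $(\eta+\sigma)c$. Since
$\|m_2(D)\psi\|_{L^\infty}\lesssim\|\psi\|_{\Ch}$, this gives \eqref{b0} for
$j=0$. It also shows that $\cT_m$ maps $L^p\times L^q$ to $W^{1,r}$ for the
exponents of Theorem \ref{main}. With (T1) and \eqref{struct}, this is the claim
about $\mathbf B$.

Weights are moved by the identity
\begin{equation}\label{xT}
x\,\cT_m(\phi,\psi)=\cT_m(x\phi,\psi)+i\cT_{\partial_\eta m}(\phi,\psi)
\end{equation}
and its analogue in the second argument. It gives \eqref{b0} for $j=1$, and for
$j=-1$ after writing $\phi=(x+i)\phi_1$.

Let $c_0=(\eta+\sigma)^k/(1+\eta^{2k}+\sigma^{2k})$. The symbols $c_0$,
$c_1=\eta^kc_0$ and $c_2=\sigma^kc_0$ lie in $S^0(\R^2)$, and
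\[
D^k\cT_m(\phi,\psi)=\cT_{c_0m}(\phi,\psi)+\cT_{c_1m}(D^k\phi,\psi)
+\cT_{c_2m}(\phi,D^k\psi).
\]
So \eqref{b0} implies \eqref{bk}. Finally write $\phi=(x+i)\phi_1$ and
$\psi=(x+i)\psi_1$. By \eqref{xT}, $\cT_m(\phi,\psi)$ is a sum of terms
$(x+i)^n\cT_{m'}(\phi_1,\psi_1)$ with $0\le n\le2$ and $m'\in\fM$. Then
\eqref{bloc} follows from \eqref{bk} and $H^1\subset\Ch$.
\end{proof}

\subsection{The product estimate}

\begin{prop}\label{propprod}
The operators $\rf$, $\Sigma$, $\lambda$ and complex conjugation are bounded for
each of the three norms that make up $\cY$. For $m\in\fM$,
\begin{equation}\label{prod}
\|\omega E\,\cT_m(\phi,\psi)\|_{\cY}\lesssim\jt^{-1/2}\|\phi\|_{\cY}\|\psi\|_{\cY}.
\end{equation}
\end{prop}

\begin{proof}
The symbols $\Sigma$ and $\lambda$ are bounded and Lipschitz, so \eqref{comm}
gives the bounds in $\cZ$ and $H^{1,-1}$. Each symbol is a constant plus an
$H^1$ function, hence the Fourier transform of a finite measure. This gives the
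bound in $\Ch$.

It remains to prove \eqref{prod} with $\chi$ in place of $E$. Let
$\|\phi\|_{\cY}=\|\psi\|_{\cY}=1$ and $G=\chi\cT_m(\phi,\psi)$. By \eqref{bC}
and \eqref{bk},
\[
\|\omega G\|_{\Ch}\lesssim\jt^{-1},\qquad
\|\omega G\|_{H^{1,-1}}\lesssim\jt^{-5/4}.
\]
By \eqref{comm},
\[
\|\omega G\|_{\cZ}\lesssim\|G\|_{H^5}+\|\partial_tG\|_{H^1}
+\jt^{-1}\|xG\|_{H^1}+\|ZG\|_{H^1}.
\]
The first three terms are $O(\jt^{\alpha-1/2})$, by \eqref{bk} and \eqref{b0}.
For the last one, \eqref{xT} gives
\begin{align*}
ZG&=\chi\big[\cT_m(Z\phi,\psi)+\cT_m(\phi,Z\psi)
+i\cT_{\partial_\eta m}(\partial_t\phi,\psi)
+i\cT_{\partial_\sigma m}(\phi,\partial_t\psi)\big]\\
&\qquad+t\chi'\,\cT_m(\phi,\psi).
\end{align*}
In $H^1$, the first line is $O(\jt^{\alpha-1/2})$ by \eqref{b0}, and the second
is $O(t\jt^{-3/2})$ by \eqref{bloc}.
\end{proof}

\section{Bootstrap and basic a priori bounds}\label{secboot}

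\subsection{Bootstrap strategy}
Since $\Omega$ is tame, \eqref{data} gives $\|v(0)\|_X\lesssim\e_0$. The group
$e^{-it\omega}$ is strongly continuous on $\{v\in X:v=\Sigma\rf v\}$, and
$v\mapsto N$ is a bounded quadratic map of this space. Thus \eqref{eqv} has a
local solution in $C_tX\cap C^1_tH^{0,1}$, which continues as long as its $X$
norm stays finite. The functions $N$, $w$ and $\cC$ have the same regularity, by
\eqref{Qest} and Lemma \ref{lembil}. Uniqueness holds in $C_tH^4$, where
$v\mapsto N$ is also locally Lipschitz.

\begin{prop}\label{propboot}
For $\alpha>0$ small enough there is $C_0\ge1$ with the following property. Let
$\e_1\ge\e_0$ be small enough, and suppose that
\begin{equation}\label{boot}
\|v(t)\|_{\cY}+\|\jxi^2\wh F(t)\|_{L^\infty}\le\e_1
\qquad\text{for } 0\le t\le t_* .
\end{equation}
Then the left side of \eqref{boot} is at most $C_0(\e_0+\e_1^2)$ on $[0,t_*]$.
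\end{prop}

\begin{proof}[Proof of global existence and \eqref{mtdecay}--\eqref{mtf},
assuming Proposition \ref{propboot}]
The left side of \eqref{boot} is continuous in $t$. After enlarging $C_0$, it is
at most $C_0\e_0$ at $t=0$. With $\e_1=4C_0\e_0$, a continuity argument gives
\eqref{boot} on the whole forward interval of existence. By \eqref{LZ} and
\eqref{apN} below,
\[
\|\Omega g\|_X=\|v\|_{H^4}+\|Lv\|_{L^2}
\le\|v\|_{\cZ}+\|xN\|_{L^2}\lesssim\e_0\jt^{1/2+\alpha}.
\]
So the solution exists for all $t\ge0$.

The bounds \eqref{mtL2} and \eqref{mtf} follow from this estimate,
\eqref{boot}, \eqref{FX} below and Lemma \ref{lemflat}. Here we use that $\wt g$
and $\wt f$ have no jump at $\xi=0$, by Lemma \ref{lemvanish}. Next,
\[
\|(\partial_t-i\sqrt{H+1})u\|_{L^\infty}=\|(J^*+K')v\|_{L^\infty}
\lesssim\|v\|_{L^\infty}+\|v\|_{H^{1,-1}}\lesssim\e_0\jt^{-1/2}.
\]
Taking real and imaginary parts gives \eqref{mtdecay}.

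For negative times, apply the result to the solution $u(-t)$. This replaces
$v(t)$ by $-\bar v(-t)$. The symbols $b_{\iota_1\iota_2}$ are even and purely
imaginary, so $\cB(\bar v,\bar v)=-\overline{\cB(v,v)}$. Hence $F(t)$ is
replaced by $-\bar F(-t)$, and all the bounds carry over.
\end{proof}

\subsection{Preliminary bounds}
In the rest of the paper we assume \eqref{boot} and $\alpha\le1/8$.

\begin{lem}\label{lemapriori}
On $[0,t_*]$,
\begin{gather}
\|N\|_{\cY}+\|v-w\|_{\cY}\lesssim\e_1^2\jt^{-1/2},\qquad
\|\cC\|_{\cY}\lesssim\e_1^3\jt^{-1},\label{apN}\\
\|Q(U,U)\|_{H^{2,1}}+\|\cQ\|_{H^{1,1}}\lesssim\e_1^2\jt^{-3/2},\qquad
\|Q(U,U)\|_{H^{5,1}}+\|\cQ\|_{H^{4,1}}\lesssim\e_1^2\jt^{\alpha-3/4}.\label{apQ}
\end{gather}
\end{lem}

\begin{proof}
The bounds \eqref{apQ} follow from \eqref{Qest} and \eqref{bloc}, because
$[\omega,\chi]$ is localizing and
$\|U\|_{H^{k+1,-1}}\lesssim\|v\|_{H^{k,-1}}$. Abbreviate $Q=Q(U,U)$. Since
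$\partial_tU=\operatorname{Re}v$, \eqref{Qest} also gives
$\|\partial_tQ\|_{H^{1,1}}\lesssim\e_1^2\jt^{-3/2}$. Estimating $x\partial_t$
and $t\partial_x$ separately,
\[
\|\omega Q\|_{\cY}\lesssim\jt^{-\alpha}\|Q\|_{H^{5,1}}
+\|\partial_tQ\|_{H^{1,1}}+\jt\|Q\|_{H^2}\lesssim\e_1^2\jt^{-1/2}.
\]
Now $N=\lambda(\omega EU^2+\omega Q)$ and $v-w=\lambda\omega E\,\cB(v,v)$, so
Proposition \ref{propprod} bounds both. A second application bounds $\cC$.
\end{proof}

\section{Weighted estimates}\label{secweight}

\begin{prop}\label{propweight}
On $[0,t_*]$ we have $\|Y(t)\|_X\lesssim\e_1^2\jt^\alpha$. Consequently
\begin{gather}
\|F(t)-v(0)\|_X\lesssim\e_1^2\jt^\alpha,\label{FX}\\
\jt^{-\alpha}\|w\|_{\cZ}+\jt^{3/4}\|w\|_{H^{1,-1}}\lesssim\e_0+\e_1^2 .\label{wZ}
\end{gather}
\end{prop}

The proof uses the dual form of the local smoothing estimate.

\begin{lem}\label{lemsmooth}
Uniformly in $t$,
\[
\Big\|\int_0^te^{is\omega}DG(s)\,ds\Big\|_{L^2}\lesssim\|G\|_{L^2([0,t],H^{1,1})}.
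\]
\end{lem}

\begin{proof}
Let $G_1=\omega G$. By Minkowski's inequality, the left side is at most
\[
\int_\R\Big\|\frac\xi{\jxi}\int_0^te^{is\jxi}G_1(s,x)\,ds\Big\|_{L^2_\xi}dx .
\]
On each half line change variables to $\jxi$, and use Plancherel's theorem in
$s$. This gives the bound
$\|G_1\|_{L^1_xL^2_s}\lesssim\|\jx G_1\|_{L^2_{s,x}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propweight}]
The first term of $Y$ in \eqref{duhamel} is $O(\e_0^2)$ in $X$, by \eqref{bk}.

\smallskip\noindent\emph{The cubic term.} By \eqref{LZ} and
$e^{is\omega}P=\partial_se^{is\omega}$,
\[
x\omega\int_0^te^{is\omega}\cC\,ds
=i\int_0^te^{is\omega}(Z+\omega')\cC\,ds-i\Big[e^{is\omega}x\,\cC\Big]_0^t .
\]
With \eqref{apN}, this gives
\[
\Big\|\int_0^te^{is\omega}\cC\,ds\Big\|_X
\lesssim\int_0^t\|\cC\|_{\cZ}\,ds+\sup_{s\le t}\jb s\|\cC\|_{\cZ}
\lesssim\e_1^3\jt^\alpha .
\]

\smallskip\noindent\emph{The localized term.} Here we use $L=x\omega-sD$, and
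apply Lemma \ref{lemsmooth} to $s\cQ$ and to $D^3\cQ$. By \eqref{apQ},
\[
\Big\|\int_0^te^{is\omega}\cQ\,ds\Big\|_X
\lesssim\|\cQ\|_{L^1_sH^{1,1}}+\|s\cQ\|_{L^2_sH^{1,1}}+\|\cQ\|_{L^2_sH^{4,1}}
\lesssim\e_1^2\sqrt{\log(2+t)} .
\]
This proves the bound on $Y$. It implies \eqref{FX}, since $\lambda$ is bounded
on $X$.

\smallskip\noindent\emph{Proof of \eqref{wZ}.} We have
$\partial_tw=Pw-i\omega w$, $Zw=xPw-iLw$ and
$xw=e^{-it\omega}(x+t\omega')F$. Therefore
\[
\|w\|_{\cZ}\lesssim\|F\|_X+\|\jx Pw\|_{L^2}
\lesssim\|F\|_X+\jt\|\cC\|_{\cZ}+\|\cQ\|_{H^{1,1}}
\lesssim(\e_0+\e_1^2)\jt^\alpha .
\]
For \eqref{KG}, Lemma \ref{lemvanish} and Proposition \ref{proploc}(ii) give
$\|w\|_{H^{1,-1}}\lesssim(\e_0+\e_1^2)\jt^{\alpha-1}$. For \eqref{KG2} we have
$F=v(0)+|D|\omega^{-1}Y$ with $v(0)\in X_0$. Parts (i) and (iii) of the same
proposition give
\[
\|w\|_{H^{1,-1}}\lesssim\e_0\jt^{-3/4}+\e_1^2\jt^{\alpha-1}.\qedhere
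\]
\end{proof}

\section{Pointwise estimates and asymptotics}\label{secpoint}

Let
\[
\gamma(\xi)=\Lambda(\xi)\Big(\frac{\Lambda(0)}2-\frac{\Lambda(2\xi)}{12}\Big),
\]
which equals $5/12$ for \eqref{KG} and $-\xi^2/6$ for \eqref{KG2}.

\begin{prop}\label{propode}
There is an absolute constant $\delta_0>0$ such that, if $\alpha$ is small
enough, then for $4\le\tau\le t\le\min(2\tau,t_*)$ and $\xi>0$
\begin{equation}\label{step}
\jxi^2\Big|\wh F(t,\xi)
-e^{i\gamma\ell^2|\wh F(\tau,\xi)|^2\log(t/\tau)}\wh F(\tau,\xi)\Big|
\lesssim\e_1^2\tau^{-\delta_0}.
\end{equation}
\end{prop}

We first show that this completes the argument.

\begin{proof}[Proof of Proposition \ref{propboot}]
For $t\le4$, \eqref{FX} and \eqref{interp} give
$\jxi^2|\wh F|\lesssim\e_0+\e_1^2$. By \eqref{step}, $\jxi^2|\wh F_\pm|$ varies
by $O(\e_1^2\tau^{-\delta_0})$ on $[\tau,2\tau]$. Summing over dyadic $\tau$
extends the bound to $t\le t_*$ for $\xi>0$. It holds for $\xi<0$ as well, since
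$\wh F(\xi)=\Sigma(\xi)\wh F(-\xi)$.

If $\alpha\le\delta_1$, Proposition \ref{propdisp} and \eqref{FX} now give
$\jt^{1/2}\|w\|_{\Ch}\lesssim\e_0+\e_1^2$. With \eqref{wZ} we get
$\|w\|_{\cY}\lesssim\e_0+\e_1^2$, and \eqref{apN} transfers this bound to $v$.
\end{proof}

\begin{proof}[Proof of \eqref{mtasy}]
Now $t_*=\infty$ and $\e_1\approx\e_0$. For $\xi>0$, the same dyadic sum shows
that $|\wh F_\pm(t,\xi)|$ has a limit $\mu_\pm(\xi)$, with error
$O(\e_0^2\jxi^{-2}t^{-\delta_0})$. Since $|\gamma|\le\jxi^2$, we may replace
$|\wh F(\tau,\xi)|^2$ by $\mu^2$ in \eqref{step}. Summing once more,
$e^{-i\gamma\ell^2\mu^2\log t}\wh F(t,\xi)$ converges at the same rate to a
limit $W$, and $|W_\pm|=\mu_\pm$. By \eqref{dft}, this is \eqref{mtasy}.

Time reversal replaces $\wh F(t,\xi)$ by $-\overline{\wh F(-t,-\xi)}$. So there
is $W'$ such that, for $t\le-4$ and $\xi>0$,
\begin{equation}\label{asyneg}
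\wt f(t,\mp\xi)=e^{-i\gamma\ell_\pm^2|W'_\pm|^2\log|t|}\,W'_\pm(\xi)
+O\big(\e_0^2\jxi^{-2}|t|^{-\delta_0}\big).\qedhere
\end{equation}
\end{proof}

\subsection{Multipliers acting on waves}
Let $s\ge2M$. Waves are $O(M^C)$ in $\Ch$ and $O(M^Cs^{1/2})$ in $L^2$. We write
$\phi\equiv\psi$ when $\|\phi-\psi\|_{L^2}\lesssim M^Cs^{1/4}$.

\begin{lem}\label{lemwave}
Let $A$, $A'$ be amplitudes, $|j|,|k|\le3$ and $m\in\fM$. Then
\begin{align}
P[A]_k&\equiv\big[i(\jb{k\xi}-k\jxi)A\big]_k,\label{waveP}\\
\Lambda E\,\cT_m\big([A]_j,[A']_k\big)&\equiv[A'']_{j+k},\label{waveT}
\end{align}
where $A''$ is an amplitude which, for $\xi>0$, equals
$\ell\,\Lambda((j+k)\xi)\,m(j\xi,k\xi)AA'$.
\end{lem}

\begin{proof}
Direct differentiation gives
\begin{equation}\label{waveD}
\begin{aligned}
D[A]_k&=[k\xi A]_k-is^{-1}\big[\jxi^3\partial_\xi A\big]_k,\\
\partial_s[A]_k&=[-ik\jxi A]_k
+s^{-1}\big[s\partial_sA-\xi\jxi^2\partial_\xi A\big]_k .
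\end{aligned}
\end{equation}
Fix $y$ and let $A^r=e^{-ik(y-r)\xi}A$. By \eqref{waveD}, the derivative in $r$
of $[A^r]_k(x-r)$ is $-s^{-1}[\jxi^3\partial_\xi A^r]_k(x-r)$. Integrating from
$0$ to $y$, and comparing with the trivial bound,
\begin{equation}\label{transl}
\big\|[A]_k(\cdot-y)-[e^{-iky\xi}A]_k\big\|_{L^2}
\lesssim M^Cs^{1/2}\min\big(1,\jb y^2/s\big)\le M^Cs^{1/4}\jb y^{1/2}.
\end{equation}

Suppose that a symbol $n$, in one or two variables, is a polynomial times the
Fourier transform of a kernel $\mathsf k$ with $\jb y^{1/2}\mathsf k\in L^1$.
Use \eqref{waveD} for the polynomial, and integrate \eqref{transl} against
$\mathsf k$. We obtain
\begin{equation}\label{rule}
n(D)[A]_k\equiv[n(k\xi)A]_k,\qquad
\cT_n([A]_j,[A']_k)\equiv[n(j\xi,k\xi)AA']_{j+k}.
\end{equation}
This applies to $n=\jeta$, $\Lambda$ and $\Lambda\Sigma$. Indeed, $n\jeta^{-4}$
is integrable and its second derivative is a finite measure, so its kernel is
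$O(\jb y^{-2})$. Together with \eqref{waveD}, this proves \eqref{waveP}.

It also applies to $n=m$ and $n=(\eta+\sigma)m$, since all derivatives of
$n(1+\eta^2+\sigma^2)^{-2}$ are integrable. So for $n=m$ the error in
\eqref{rule} is $O(M^Cs^{1/4})$ in $H^1$, and $\Lambda E$ maps $H^1$ to $L^2$.

Finally, $|x|=s|\xi|/\jxi\ge s/(2M)\ge1$ on the support of a wave. Thus, for any
amplitude $G$,
\[
\chi[G]_k=[\mathbf 1_{\xi>0}G]_k,\qquad
\rf\chi[G]_k=[\mathbf 1_{\xi<0}G(-\xi)]_k .
\]
Applying \eqref{rule} with $\Lambda$ and $\Lambda\Sigma$ gives \eqref{waveT}.
The reflected term only contributes for $\xi<0$.
\end{proof}

\subsection{Structure of modified scattering}
The main part of $\lambda\cC$ is
\[
\cK(v)=-2\Lambda E\,\cB\big(\Lambda E\,\cU(v)^2,\,v\big).
\]
By \eqref{bC} and \eqref{b0}, the operators $\Lambda E\,\cT_m$ map
$\Ch\times\Ch$ to $\Ch$, and they map $L^2\times\Ch$ and $\Ch\times L^2$ to
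$L^2$. Hence
\begin{equation}\label{lip}
\|\cK(\phi)-\cK(\psi)\|_{L^2}
\lesssim\big(\|\phi\|_{\Ch}+\|\psi\|_{\Ch}\big)^2\|\phi-\psi\|_{L^2}.
\end{equation}

\begin{lem}\label{lemharm}
For any amplitude $A$ there are amplitudes $A_k$ such that
\[
\cK([A]_1)\equiv\sum_{k=\pm1,\pm3}[A_k]_k,\qquad
A_1=i\gamma\ell^2\jxi^{-3}|A|^2A\quad\text{for }\xi>0 .
\]
\end{lem}

\begin{proof}
The conjugate of $[A]_1$ is $[\bar A]_{-1}$. By \eqref{waveT}, the real function
$n=\Lambda E\,\cU([A]_1)^2$ satisfies
$n\equiv[n_0]_0+[n_2]_2+[n_{-2}]_{-2}$, where for $\xi>0$
\[
n_0=\frac{\ell\Lambda(0)}{2\jxi^2}|A|^2,\qquad
n_2=-\frac{\ell\Lambda(2\xi)}{4\jxi^2}A^2 .
\]
Since $n$ is real, $\cB(n,\psi)=\sum_\iota\cT_{b_\iota}(n,\psi^\iota)$ with
\[
b_\iota=b_{+\iota}+b_{-\iota}
=\frac{i\iota}{2\jsig\big((\jb{\eta+\sigma}-\iota\jsig)^2-\jeta^2\big)} .
\]
In particular $b_+(0,\xi)=-i/(2\jxi)$ and $b_-(2\xi,-\xi)=-i/(6\jxi)$. The
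$L^2\times\Ch$ bound allows us to replace $n$ by its expansion. A second use of
\eqref{waveT} gives the result, with
\[
A_1=-2\ell\Lambda(\xi)\big(b_+(0,\xi)\,n_0A+b_-(2\xi,-\xi)\,n_2\bar A\big)
=i\gamma\ell^2\jxi^{-3}|A|^2A,\qquad\xi>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{propode}}
Let $M=\tau^\kappa$, where $\kappa\in(0,1/8]$ is an absolute constant fixed in
Step 2, and let $\alpha\le\kappa/20$. The time $s$ ranges over $[\tau,t]$, so
$s\ge2M$.

\smallskip\noindent\emph{Step 1: regularization.}
Put $z=e^{-is\omega}\Pi F(s)$. By \eqref{apN}, \eqref{FX} and Lemma
\ref{leminterp},
\[
\|v-z\|_{L^2}\lesssim\e_1\tau^\alpha M^{-1},\qquad
\|v\|_{\Ch}+\|z\|_{\Ch}\lesssim\e_1\tau^{\alpha-1/2}.
\]
By \eqref{eqw}, $Pw-\cK(v)=\lambda\cQ-2\Lambda E\,\cB(\Lambda Q(U,U),v)$. This is
$O(\e_1^2\tau^{-3/2})$ in $L^2$, by \eqref{apQ}. So \eqref{lip} yields
\begin{equation}\label{s1}
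\|\partial_sF-e^{is\omega}\cK(z)\|_{L^2}\lesssim\e_1^2\tau^{3\alpha-1}M^{-1}.
\end{equation}

\smallskip\noindent\emph{Step 2: the asymptotic equation in $L^2$.}
By \eqref{FX} and Lemma \ref{lemapriori},
$\|F\|_{L^2}+s\|\partial_sF\|_{L^2}\lesssim\e_1\tau^\alpha\le\e_1M$. Therefore
\[
A=\e_1^{-1}e^{-i\pi/4}\jxi^{3/2}\wh{\Pi F}
\]
is an amplitude. By Lemma \ref{lemsp}, $\e_1^{-1}s^{1/2}z\equiv[A]_1$, and both
sides are $O(M^C)$ in $\Ch$. Then \eqref{lip} and Lemma \ref{lemharm} give
\[
\cK(z)=\e_1^3\sum_{k=\pm1,\pm3}s^{-3/2}[A_k]_k+O_{L^2}\big(\e_1^3M^Cs^{-5/4}\big).
\]

For $k\ne1$ the function $d_k=\jb{k\xi}-k\jxi$ satisfies $|d_k|\gtrsim\jxi^{-1}$,
so $A_k/d_k$ is an amplitude. By \eqref{waveP},
\[
s^{-3/2}[A_k]_k=P\big(s^{-3/2}[A_k/(id_k)]_k\big)+O_{L^2}(M^Cs^{-5/4}).
\]
Hence $\int_\tau^te^{is\omega}s^{-3/2}[A_k]_k\,ds$ is $O(M^C\tau^{-1/4})$ in
$L^2$.

For $k=1$, read Lemma \ref{lemsp} backwards:
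\[
e^{is\omega}s^{-3/2}[A_1]_1
=s^{-1}\big(e^{i\pi/4}\jxi^{-3/2}A_1\big)^\vee+O_{L^2}(M^Cs^{-2}).
\]
For $\xi>0$ we have
$\e_1^3e^{i\pi/4}\jxi^{-3/2}A_1=i\gamma\ell^2|\wh{\Pi F}|^2\wh{\Pi F}$. By Lemma
\ref{leminterp}, removing $\Pi$ from this expression changes it by
$O(\e_1^3\tau^{3\alpha}M^{-1})$ in $L^2$.

The exponent $C$ is absolute, so we can fix $\kappa$ with
$M^C\tau^{-1/4}\le M^{-1}$. Integrating \eqref{s1}, we obtain
\begin{equation}\label{s2}
\Big\|\wh F(t)-\wh F(\tau)
-\int_\tau^ti\gamma\ell^2|\wh F|^2\wh F\,\frac{ds}s\Big\|_{L^2(0,\infty)}
\lesssim\e_1^2\tau^{3\alpha-\kappa}.
\end{equation}

\smallskip\noindent\emph{Step 3: from $L^2$ to $L^\infty$.}
Let $h(t)=e^{i\gamma\ell^2|\wh F(\tau)|^2\log(t/\tau)}\wh F(\tau)$. It solves the
integral equation in \eqref{s2} with no error. By \eqref{boot},
$|\gamma|(|h|+|\wh F|)^2\lesssim\e_1^2$. So Gronwall's inequality shows that
$G=\big(\mathbf 1_{\xi>0}(\wh F(t)-h(t))\big)^\vee$ satisfies
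\[
\|G\|_{L^2}\lesssim\e_1^2\tau^{3\alpha-\kappa}.
\]

On the other hand, $\|F(t)-F(\tau)\|_X\lesssim\e_1^2\tau^\alpha$ by \eqref{FX}.
From \eqref{boot} we also have the pointwise bounds
\[
|h(t)-\wh F(\tau)|\lesssim\e_1^2|\wh F(\tau)|,\qquad
|\partial_\xi(h(t)-\wh F(\tau))|
\lesssim\e_1^2\big(|\wh F(\tau)|+|\partial_\xi\wh F(\tau)|\big).
\]
Both $\wh F$ and $h$ vanish at $\xi=0$, so the cutoff creates no jump, and
$\|G\|_X\lesssim\e_1^2\tau^\alpha$. By \eqref{interp},
\[
\|\jxi^2\wh G\|_{L^\infty}\lesssim\e_1^2\,\tau^{(10\alpha-\kappa)/8}
\le\e_1^2\,\tau^{-\kappa/16}.
\]
This is \eqref{step} with $\delta_0=\kappa/16$. Theorem \ref{main} is thus
proved for every $0<\alpha\le\min(\delta_1,\kappa/20)$. \qed

\end{document}
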